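# Heisenberg-limited metrology under transversal noise with only passive control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entangled sensors exposed to transversal Markovian noise can beat the standard quantum limit without error correction, with a mean-squared error of order $N^{-5/3}$ for $N$ qubits. Here we prove that passive control can reach the Heisenberg scaling $N^{-2}$. A Greenberger-Horne-Zeilinger probe is coupled by a constant Ising Hamiltonian to $O(\log N)$ meter qubits, which are as noisy as the probe, and every qubit is measured once in the $\sigma_x$ basis. One fixed design serves a whole band of frequencies and tolerates a constant rate of bit flips in the preparation. Its precision comes arbitrarily close to that available with full access to the environment. For couplings of this form, logarithmically many meter qubits are also necessary. For uncoupled qubits we determine the exact asymptotic error and disprove the value conjectured in 2013.

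---

*Introduction.—* Entanglement can lower the mean-squared error of an $N$-qubit sensor from the standard quantum limit (SQL), $1/N$, to the Heisenberg limit, $1/N^2$. Independent noise usually reduces this gain to a constant factor [1–3]. Active protection can sometimes restore it, at the price of repeated intervention while the signal is acquired. It is therefore important to know how far one can go passively, by preparing a state, letting it evolve under a fixed Hamiltonian and measuring it once.

Noise transversal to the signal is the standard test case. Chaves *et al.* [4] found numerically that optimizing the interrogation time gives an error of order $N^{-5/3}$, and conjectured that their channel-extension bound is attained. Brask *et al.* [5] proved this scaling for Greenberger-Horne-Zeilinger (GHZ) probes. Zhang *et al.* [6] then beat the SQL in this setting with up to six photons, and put it forward as a route to scalable sensing with passive control.

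The known routes to Heisenberg scaling use further resources. These include error correction [7,8], engineered dissipation [9], monitoring of the environment [10], and static fields that create protected dressed states [11]. The scaling also returns when the frequency tends to zero [5,10]. A bias field can exploit this, but it must first be tuned to the unknown frequency.

In this Letter, we first solve the uncoupled problem asymptotically. We then surpass its limit with a constant two-body coupling that does not depend on the frequency. No flip is prevented, located or corrected. Instead, a small meter records the one number needed to interpret the final parity.

The meter is related to spectator qubits, which measure the noise acting on a data qubit [12], and to the noisy reference systems used together with error correction in Ref. [13]. In our scheme the spectators measure the sensor's own flip history, and they do so without dephasing it.

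*The exact limit for uncoupled probes.—* We use the model of Refs. [4–6],

$$
\frac{\partial\rho}{\partial t}=-i\Big[\frac{\omega}{2}\sum_{k=1}^N\sigma_z^k,\rho\Big]+\frac{\gamma}{2}\sum_{k=1}^N\big(\sigma_x^k\rho\,\sigma_x^k-\rho\big). \tag{1}
$$

A total time $T$ is divided into rounds of length $t\ll T$. The figure of merit is the local error $\Delta^2\omega\,T=t/F$, where $F$ is the Fisher information of one round. Maximizing $F$ over measurements gives the quantum Fisher information (QFI) $\mathcal F$.

**Result 1.** *Fix $\gamma>0$ and $\omega\neq0$. Optimize over all interrogation times, all measurements and all probes, including probes entangled with noiseless ancillas. Then, as $N\to\infty$,*

$$
\inf\Delta^2\omega\,T=(1+o(1))\Big(\frac{e\gamma\omega^2}{2}\Big)^{1/3}N^{-5/3}. \tag{2}
$$

*The GHZ state $|G_N\rangle=(|0\rangle^{\otimes N}+|1\rangle^{\otimes N})/\sqrt2$ attains this value at $t=(2/N\gamma\omega^2)^{1/3}$.*

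The proof is in SM.II. The constant conjectured in Ref. [4] is $3^{2/3}/2\approx1.040$, whereas the true one is $(e/2)^{1/3}\approx1.108$. Thus GHZ probes are asymptotically optimal, but the conjectured precision cannot be reached. The parity readout of Ref. [6] loses a further factor $4^{1/3}$ at times of order $N^{-1/3}$, because it ignores how many qubits have flipped.

The origin of the exponent is simple. Let $M(s)$ be the number of qubits in their original orientation at time $s$, minus the number reversed. The GHZ state acquires the phase $\omega\Theta$, where

$$
\Theta=\int_0^tM(s)\,ds
$$

is a random quantity that we call the exposure. For $t\sim1/\gamma$, its mean is of order $N/\gamma$ and its fluctuations are of order $\sqrt N/\gamma$. The phase is then scrambled, so an uncoupled probe must be read out much earlier. A uniform bias fixed in advance does not change the exponent over a band of frequencies, since it only shifts $\omega$ in Eq. (2).

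*Passive Heisenberg scaling.—* Although of order $N$ flips occur in a time $1/\gamma$, they affect the phase only through $\Theta$. To record $\Theta$, we add $m$ meter qubits with Pauli operators $\tau^j$. They do not sense $\omega$, but each suffers the same bit-flip noise as a sensor. The only control is the constant Hamiltonian

$$
V=\frac12\sum_{j=1}^m b_j\,\tau_z^j\sum_{k=1}^N\sigma_z^k. \tag{3}
$$

We prepare $|G_N\rangle|+\rangle^{\otimes m}$, wait for a time $t$, and measure each qubit in the $\sigma_x$ basis. We also allow each sensor to be flipped independently with probability $q<1/2$ during preparation. Define

$$
c_*=\max_{x>0}\frac{(1-e^{-x})^2}{x}\approx0.407,
$$

which is attained at $x_*\approx1.256$.

**Result 2.** *Fix $\gamma,B,\varepsilon>0$, a band $0<W_1<W_2$, and $0\le q<1/2$. Set $t=x_*/\gamma$. There is a constant $C$ such that, for all large $N$, one choice of $m=\lceil C\ln N\rceil$ couplings $b_j\in[0,B]$ gives*

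$$
\Delta^2\omega\,T\le\frac{(1+\varepsilon)\,\gamma}{c_*(1-2q)^2N^2}\qquad\text{for every }\omega\in[W_1,W_2]. \tag{4}
$$

*The constant is optimal. If the control Hamiltonian commutes with every $\sigma_z^k$, no choice of probe, field-insensitive ancillas, time and measurement achieves Eq. (4) with a fixed $\varepsilon<0$ for large $N$.*

The state, Hamiltonian, time and measurement are all independent of $\omega$. As usual in local estimation, a nominal value of $\omega$ enters the classical data analysis.

To see why the scheme works, let $x_j=\pm1$ be the meter outcomes and let $\Pi$ be the product of all $N+m$ outcomes. Given the flip history, these variables are independent, with

$$
\langle\Pi\rangle=\cos\omega\Theta,\qquad\langle x_j\rangle=\cos b_j\Theta_j. \tag{5}
$$

Here $\Theta_j=\Theta$ whenever meter $j$ has not flipped (see SM.IIIA). A meter flip therefore spoils one reading but leaves the fringe of $\Pi$ intact. With couplings drawn at random, $O(\log N)$ readings determine $\Theta$ to any fixed accuracy (SM.IIIB). Once $\Theta$ is known, $\Pi$ carries Fisher information close to $\Theta^2$ (SM.IIIC).

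For $q=0$, Eq. (4) gives an error arbitrarily close to $2.455\,\gamma/N^2$. This matches, at leading order, the ultimate limit computed in Ref. [10] for a GHZ probe measured jointly with its entire environment.

For $q>0$, the initial GHZ fidelity is $(1-q)^N+q^N$, which is exponentially small, yet the scaling survives. By contrast, white preparation noise that accumulates with $N$ was found in Ref. [6] to destroy the superclassical scaling.

The meter cannot be made much smaller.

**Result 3.** *Fix $\gamma$, $B$, the band and $\alpha<1/2$. Let $m\le\alpha\log_3N$ and $|b_j|\le B$, and allow also a uniform bias $\frac12b_0\sum_k\sigma_z^k$ with $|b_0|\le B$. Then the band contains a frequency at which $\mathcal F/t=o(N^2)$, uniformly over all probes and times.*

This holds even for a noiseless meter (SM.IIIE). Within the family (3), $\Theta(\log N)$ meter qubits are thus necessary and sufficient for Heisenberg scaling across a band.

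To conclude, the $N^{-5/3}$ law is a limit of uncoupled sensors, and passive control can overcome it. We have found its exact constant and shown that a logarithmic meter restores Heisenberg scaling, using the same GHZ probe and local readout as Ref. [6].

These results are asymptotic, and we have not optimized $C$. Each meter couples to all sensors, and we assume that this leaves the dissipator unchanged, as is the case for white transversal field noise. Any fixed amount of parallel noise still enforces SQL scaling at large $N$ [2–4]. It would be interesting to know what can be achieved when each qubit has only a bounded number of couplings.

---

# APPENDIX: SUPPLEMENTAL MATERIAL

## SM.I. Flip trajectories and the QFI

### A. Unravelling the dynamics

Equation (1) is an average over evolutions in which each qubit undergoes $\sigma_x$ at the times of an independent Poisson process of rate $\gamma/2$. Let $\xi_k(s)$ start at $+1$ and change sign at each flip of qubit $k$, and put $\theta_k=\int_0^t\xi_k(s)\,ds$. A basis state $|u\rangle$ with $\sigma_z^k$ eigenvalues $u_k=\pm1$ evolves as

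$$
|u\rangle\mapsto e^{-i\omega G_u/2}\,|u_1\xi_1(t),\dots,u_N\xi_N(t)\rangle,\qquad G_u=\sum_ku_k\theta_k.
$$

From $\mathbb E\,\xi(s)\xi(s')=e^{-\gamma|s-s'|}$ we obtain

$$
\bar\theta:=\mathbb E\theta=\frac{1-e^{-\gamma t}}{\gamma},\qquad \bar\theta^2\le\min\{t^2,t/\gamma\},\qquad\mathbb E\theta^2\le\frac{2t}{\gamma}. \tag{S1}
$$

Call a qubit *odd* if $\xi(t)=-1$. This has probability $p=e^{-\gamma t/2}\sinh(\gamma t/2)$.

The functions $c_\pm=\mathbb E[e^{-i\omega\theta};\,\xi(t)=\pm1]$ obey $\dot c_\pm=(\mp i\omega-\gamma/2)c_\pm+(\gamma/2)c_\mp$. With $\Omega^2=\omega^2-\gamma^2/4$, the solution is

$$
c_+=e^{-\gamma t/2}\Big(\cos\Omega t-i\omega\frac{\sin\Omega t}{\Omega}\Big),\qquad c_-=e^{-\gamma t/2}\,\frac{\gamma\sin\Omega t}{2\Omega}. \tag{S2}
$$

The coherence of an odd qubit is the real number

$$
r=\frac{c_-}{p}=\frac{\gamma\sin\Omega t}{2\Omega\sinh(\gamma t/2)}=1-\frac{\omega^2t^2}{6}+O(t^4). \tag{S3}
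$$

For $\omega\ne0$, we have $|r|<1$ at every $t>0$, and $r\to0$ as $t\to\infty$.

### B. Bounding the QFI

We use the purification method of Refs. [2,14]. Take the environment to be the $L^2$ space of the trajectories, and let $P_\mu$ project onto trajectories with final signs $\mu\in\{\pm1\}^N$. The channel is dilated by

$$
|u\rangle\mapsto\sum_\mu|u\mu\rangle\otimes P_\mu e_u,\qquad e_u=e^{-i\omega G_u/2},
$$

where $u\mu$ is the componentwise product. We may append an $\omega$-independent register to the environment as a source of randomness.

Let $h$ be a bounded Hermitian operator on the environment that commutes with all $P_\mu$. Write a purified probe as $\sum_u|u\rangle|\psi_u\rangle$, and apply $e^{i(\omega'-\omega)h/2}$ to the environment of the output at frequency $\omega'$. This does not change the accessible state.

The QFI is at most four times the squared norm of the derivative of any purification. In this derivative, terms with different $\mu$ are orthogonal in the environment. Terms with equal $\mu$ and different $u$ are orthogonal in the system. Hence

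$$
\mathcal F\le\sum_u\|\psi_u\|^2\,\|(G_u-h)e_u\|^2.
$$

Put $z(u)=N^{-1}\sum_ku_k$ and $h=N\bar\theta\hat z$. Since $\|(G_u-N\bar\theta z(u))e_u\|^2=N\,\mathrm{Var}\,\theta$, the triangle inequality gives

$$
\sqrt{\frac{\mathcal F}{t}}\le\sqrt{\frac{2N}{\gamma}}+N\bar\theta\sqrt{\frac Dt},\qquad D=\inf_{\hat z}\max_u\|(z(u)-\hat z)e_u\|^2. \tag{S4}
$$

Thus $D$ is the worst-case mean-squared error with which the environment can estimate the magnetization $z$.

The same proof applies when $V$ and a bias are present. The environment then also holds the meter trajectories $\eta_j$, and $\mu$ includes their final signs. The maximum runs also over the meter basis labels $v_j=\pm1$, with

$$
e_{u,v}=\exp\Big[-\frac i2\sum_ku_k\int_0^t\xi_k(s)\Big(\omega+b_0+\sum_jb_jv_j\eta_j(s)\Big)ds\Big]. \tag{S5}
$$

## SM.II. Uncoupled probes

### A. Two estimators

Let $\phi_\pm$ be the normalized restrictions of $e^{\mp i\omega\theta/2}$ to the odd trajectories of one qubit, so that $\langle\phi_-|\phi_+\rangle=r$.

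*A linear estimator.* Let $A=|\phi_+\rangle\langle\phi_+|-|\phi_-\rangle\langle\phi_-|$ and $w=p(1-r^2)$. In the product state $e_u$ we have $\langle A_k\rangle=u_kw$ and $\langle A_k^2\rangle=w$.

The estimator $\hat z=\sum_kA_k/(1+Nw)$ has squared bias at most $(1+Nw)^{-2}$ and variance at most $Nw(1+Nw)^{-2}$. Therefore

$$
D\le\frac1{1+Nw},\qquad w=\frac{\gamma\omega^2t^3}{6}\,(1+O(t)). \tag{S6}
$$

On its own, this bound yields the constant of Ref. [4].

*A rank-two estimator.* The next inequality expresses the optimality of GHZ states under weak parallel dephasing, which was shown in Ref. [15]. We give a short proof in the form we need.

Take $n$ odd qubits, with $0<r<1$ and $R=r^n=e^{-y}$. Let $Q_\pm$ project onto $\phi_\pm^{\otimes n}$. If the labels of these qubits have mean $z$, their environment state has overlap $R^{(1\mp z)/2}$ with $\phi_\pm^{\otimes n}$. The estimator $Q_+-Q_-$ therefore has mean $2R\sinh yz$ and second moment $2R\cosh yz-2R^2$. Its mean-squared error is

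$$
L(z)=z^2+2R(\cosh yz-2z\sinh yz)-2R^2.
$$

For $k\geq1$, the coefficient of $z^{2k}$ in the bracket is $y^{2k-1}(y-4k)/(2k)!$. Hence $L$ is a concave function of $z^2$ when $y\le4$. Moreover,

$$
L(1)=R^2,\qquad L'(1)=R^2\,[\,2-y(e^{2y}+3)\,].
$$

The derivative is positive for $y\le3/8$, since $\frac38(e^{3/4}+3)<1.92$. By concavity, $L$ is then increasing in $z^2$ on $[0,1]$, so

$$
L(z)\le e^{-2y}\qquad\text{for }|z|\le1,\quad y\le3/8. \tag{S7}
$$

### B. Optimizing the interrogation time

Take any sequence of times $t=t_N$. Passing to a subsequence, we may assume that $t$ stays bounded away from zero, or that $t\to0$ and

$$
\lambda_N=N\gamma\omega^2t^3/6\to\lambda\in[0,\infty].
$$

If $t$ stays bounded away from zero, so does $w$. Equations (S1), (S4) and (S6) then give $\mathcal F/t=O(N)$.

If $t\to0$, then $N^2\bar\theta^2/t\le N^{5/3}(6\lambda_N/\gamma\omega^2)^{1/3}$. For $\lambda=0$ or $\lambda=\infty$, Eq. (S6) gives $\mathcal F/t=o(N^{5/3})$.

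Now let $0<\lambda<\infty$, so that $Np\to\infty$ and $Np\ln(1/r)\to\lambda/2$. Fix $0<y<\min\{\lambda/2,3/8\}$ and put $n=\lfloor y/\ln(1/r)\rfloor$. Then $n\to\infty$ and $n/Np\to2y/\lambda<1$. With probability $1-o(1)$, at least $n$ qubits are odd.

Use the extra register to select $n$ of the odd qubits at random, and apply $Q_+-Q_-$ to their environments. If there are too few, set $\hat z=0$. This estimator commutes with all $P_\mu$.

By symmetry, the selected set is a uniformly random $n$-subset of all qubits. The mean of its labels thus differs from $z(u)$ by at most $n^{-1/2}$ in root mean square. Equation (S7) gives $\sqrt D\le r^n+n^{-1/2}+o(1)$.

Letting $y$ approach its upper limit and combining with Eq. (S6), we find

$$
\limsup\frac{\mathcal F}{tN^{5/3}}\le\Big(\frac{6}{\gamma\omega^2}\Big)^{1/3}\lambda^{1/3}\min\Big\{e^{-\min\{\lambda,3/4\}},\ \frac1{1+\lambda}\Big\}.
$$

The factor depending on $\lambda$ is bounded as follows.

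- For $\lambda\le3/4$, it is at most $\max_\lambda\lambda^{1/3}e^{-\lambda}=(3e)^{-1/3}$, which exceeds $0.496$.
- For $3/4\le\lambda\le1.1$, it is at most $1.1^{1/3}e^{-3/4}<0.488$.
- For $\lambda\ge1.1$, it is at most $1.1^{1/3}/2.1<0.492$.

Hence $\mathcal F/t\le(1+o(1))(2/e\gamma\omega^2)^{1/3}N^{5/3}$, uniformly over probes and times.

### C. Attaining the bound

Take a GHZ probe with $\lambda_N\to\lambda\in(0,\infty)$. The output is block diagonal over the pairs $\{|\mu\rangle,|{-\mu}\rangle\}$, and measuring all $\sigma_z^k\sigma_z^{k+1}$ identifies the block.

With probability $1-o(1)$, the number of odd qubits is $n=(1+o(1))Np$. The complementary flip pattern leads to the same block, but is less likely by the factor $[p/(1-p)]^{N-2n}$. Its effect on the state and on its derivative is exponentially small. Up to this correction, the block is an equatorial qubit with coherence

$$
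\zeta=\Big(\frac{c_+}{1-p}\Big)^{N-n}r^n.
$$

Equation (S2) gives $|c_+/(1-p)|^2=1-O(t^4)$ and $\partial_\omega\arg c_+=-t+O(t^3)$. Also, $Nt^4\to0$ and $r^{2n}\to e^{-\lambda}$. An equatorial measurement in quadrature with $\zeta$ therefore has Fisher information

$$
|\zeta|^2(\partial_\omega\arg\zeta)^2=(1+o(1))N^2t^2e^{-\lambda}.
$$

Choosing $\lambda=1/3$ completes the proof of Result 1.

Parity alone has mean $\mathrm{Re}\,(c_++c_-)^N$, and $|c_++c_-|^{2N}\to e^{-4\lambda}$. Replacing $e^{-\lambda}$ by $e^{-4\lambda}$ and optimizing again gives the factor $4^{1/3}$ quoted in the main text.

## SM.III. Probes coupled to a meter

### A. Outcome statistics

Preparation errors are included by letting $\xi_k(0)=-1$ with probability $q$. Put

$$
M=\sum_k\xi_k,\qquad\Theta=\int_0^tM\,ds,\qquad\Theta_j=\int_0^t\eta_jM\,ds.
$$

Then $\bar\Theta:=\mathbb E\Theta=(1-2q)N\bar\theta$ and $\mathrm{Var}\,\Theta\le Nt^2$.

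Fix all trajectories. The net flips at the end commute with the readout and can be ignored. In the GHZ state all $u_k$ equal a common sign $u$. By Eq. (S5) with $b_0=0$, the amplitude of $(u,v)$ is proportional to

$$
e^{-iu\omega\Theta/2}\prod_je^{-iv_j'b_j\Theta_j/2},\qquad v_j'=uv_j.
$$

This is a product state in the variables $u,v_1',\dots,v_m'$. The operator $\tau_x^j$ flips only $v_j'$. The total parity $\prod_k\sigma_x^k\prod_j\tau_x^j$ flips only $u$.

This proves the conditional independence and Eq. (5). In particular, the joint law of the trajectories and the meter outcomes does not depend on $\omega$.

### B. Reading the exposure

**Lemma.** *Fix $t,\delta>0$. There is a constant $C$ such that, for large $N$ and $m=\lceil C\ln N\rceil$, some couplings $b_j\in[0,B]$ and some function $\hat\Theta(x_1,\dots,x_m)$ satisfy*

$$
\Pr(|\hat\Theta-\Theta|>\delta)=O(1/N).
$$

*Proof.* We use random couplings, in the spirit of randomized phase estimation [16]. Draw the $b_j$ independently with density $2(B-b)/B^2$ on $[0,B]$. Then

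$$
K(\vartheta):=\mathbb E\cos b\vartheta=\Big(\frac{\sin(B\vartheta/2)}{B\vartheta/2}\Big)^2\geq0,\qquad\int_{\mathbb R}K=\frac{2\pi}{B}.
$$

Define the score

$$
S(\vartheta)=\frac2m\sum_jx_j\cos b_j\vartheta,\qquad0\le\vartheta\le Nt.
$$

The process $e^{\gamma s}M(s)$ is a martingale with mean $(1-2q)N$ and variance at most $Ne^{2\gamma s}$. Put $c=(1-2q)e^{-\gamma t}/2$. By Doob's inequality, $M(s)\ge cN$ throughout $[0,t]$, except with probability $O(1/N)$.

Condition on sensor trajectories with this property. Then $cNt\le\Theta\le Nt$. The terms $2x_j\cos b_j\vartheta$ are independent, lie in $[-2,2]$, and have mean

$$
\mathbb E\,[K(\Theta_j-\vartheta)+K(\Theta_j+\vartheta)].
$$

With probability $p_0=e^{-\gamma t/2}$, meter $j$ never flips. This event contributes $p_0K(\Theta-\vartheta)+O(N^{-2})$.

Otherwise the meter flips at times $s_1<\dots<s_n$, with probability density $p_0(\gamma/2)^n$. Since $\partial\Theta_j/\partial s_1=2M(s_1)\ge2cN$, the integral of either $K$ term over $s_1$ is at most $\pi/(BcN)$. The remaining integrals, summed over $n$, give at most

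$$
\sum_{n\ge1}p_0\Big(\frac\gamma2\Big)^n\frac{t^{n-1}}{(n-1)!}=\frac\gamma2.
$$

Thus, uniformly in $\vartheta$,

$$
\mathbb E\,S(\vartheta)=p_0K(\Theta-\vartheta)+O(1/N). \tag{S8}
$$

Let $\kappa=1-\sup_{|\vartheta|\ge\delta}K(\vartheta)>0$. Choose a grid in $[0,Nt]$ with a fixed spacing so small that $K\ge1-\kappa/3$ within one spacing of zero. Let $\hat\Theta$ maximize $S$ over this grid, which has $O(N)$ points.

By Hoeffding's inequality, at each grid point

$$
\Pr\big(|S-\mathbb ES|\ge p_0\kappa/4\big)\le2e^{-mp_0^2\kappa^2/128}.
$$

Take $C=256/(p_0\kappa)^2$. A union bound and Eq. (S8) show that, except with probability $O(1/N)$, the score is within $p_0\kappa/3$ of $p_0K(\Theta-\vartheta)$ on the whole grid.

On this event, the grid point nearest to $\Theta$ scores above $p_0(1-2\kappa/3)$. Every point farther than $\delta$ from $\Theta$ scores below that value. Hence $|\hat\Theta-\Theta|\le\delta$.

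The failure probability averaged over the couplings is $O(1/N)$, so some fixed choice does at least as well. This choice does not depend on $\omega$. ∎

### C. Fisher information of the readout

Fix $\omega_0\in[W_1,W_2]$ and $a>0$, and put $\psi=\omega_0\Theta$ and $\hat\psi=\omega_0\hat\Theta$. Consider the following function of the outcomes:

$$
\mathcal O=(\Pi-\cos\hat\psi)\,g(\hat\psi),\qquad g(\psi)=\frac{\sin\psi}{\sin^2\psi+a}.
$$

The Cauchy-Schwarz inequality gives $F\ge(\partial_\omega\mathbb E\mathcal O)^2/\mathbb E\mathcal O^2$. By Eq. (5), at $\omega=\omega_0$,

$$
\partial_\omega\mathbb E\mathcal O=-\mathbb E\big[\Theta\sin\psi\;g(\hat\psi)\big],
$$

$$
\mathbb E\mathcal O^2=\mathbb E\Big[\big(\sin^2\psi+(\cos\psi-\cos\hat\psi)^2\big)\,g(\hat\psi)^2\Big].
$$

The function $g$ is bounded and Lipschitz, so the Lemma allows us to replace $\hat\psi$ by $\psi$. Put $f(\psi)=g(\psi)\sin\psi\in[0,1]$. Using $|\Theta|\le Nt=O(\bar\Theta)$ and $\mathrm{Var}\,\Theta=O(N)$, we obtain

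$$
\frac{|\partial_\omega\mathbb E\mathcal O|}{\bar\Theta}\ge\mathbb Ef(\psi)-C_a\delta-o(1),\qquad\mathbb E\mathcal O^2\le1+C_a\delta+o(1).
$$

The constant $C_a$ is independent of $N$, $\delta$ and $\omega_0$.

It remains to evaluate $\mathbb Ef(\psi)$. For each integer $l\ne0$,

$$
\mathbb Ee^{il\psi}=\big(\mathbb Ee^{il\omega_0\theta}\big)^N.
$$

The law of $\theta$ has an absolutely continuous part, coming from trajectories with one flip. Hence $|\mathbb Ee^{il\omega_0\theta}|<1$, and by continuity this modulus is bounded away from one on the band. Approximating $f$ by trigonometric polynomials gives, uniformly in $\omega_0$,

$$
\mathbb Ef(\psi)\to\frac1{2\pi}\int_0^{2\pi}f=1-\sqrt{\frac a{1+a}}.
$$

Choose first $a$ and then $\delta$ small enough. For all large $N$, we get $F\ge\bar\Theta^2/(1+\varepsilon)$ throughout the band. At $t=x_*/\gamma$,

$$
\bar\Theta^2/t=c_*(1-2q)^2N^2/\gamma,
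$$

which proves Eq. (4).

### D. Optimality of the constant

Let the control Hamiltonian commute with every $\sigma_z^k$. It may depend on time and on a nominal frequency. Conjugating it by sensor flips preserves this commutation.

Given the sensor trajectories, the signal therefore acts as the unitary $\exp(-i\omega\sum_k\theta_k\sigma_z^k/2)$, followed by a channel independent of $\omega$. Convexity and monotonicity of the QFI give

$$
\mathcal F\le\max_u\mathbb E\,G_u^2=(1-2q)^2N^2\bar\theta^2+N\,\mathrm{Var}\,\theta.
$$

For $q=0$, this is the expression of Ref. [10]. The bound $\mathbb E\theta^2\le2t/\gamma$ holds for every $q$, so at all times

$$
\frac{\mathcal F}{t}\le\frac{c_*(1-2q)^2N^2+2N}{\gamma}.
$$

This completes the proof of Result 2.

### E. Smaller meters

For each meter label $v$, put $\nu_v=\omega+b_0+\sum_jb_jv_j$. As $v$ and $v'$ vary, the equation $\nu_v+\nu_{v'}=0$ singles out at most $3^m$ frequencies, because $(v_j+v_j')/2\in\{-1,0,1\}$. These divide the band into at most $3^m+1$ intervals. At the midpoint $\omega$ of the longest one,

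$$
|\nu_v+\nu_{v'}|\ge\Delta:=\frac{W_2-W_1}{3^m+1}\qquad\text{for all }v,v'. \tag{S9}
$$

Set $t_0=1/(\gamma\ln^2N)$. For $t<t_0$, Eq. (S4) with $D\le1$ gives $\mathcal F/t=o(N^2)$. For $t\ge t_0$, it suffices by Eqs. (S1) and (S4) to show that $D\to0$. We construct an estimator that uses only the window $[0,t_0]$.

The probability that some meter flips in this window is at most $m\gamma t_0/2\to0$. In that case set $\hat z=0$. Otherwise, consider each sensor with exactly one flip in the window. By Eq. (S5), its flip time $s$ has a wave function proportional to $e^{-iu_k\nu_vs}$, in a product with all other variables.

The bit that specifies which half of the window contains $s$ is therefore a qubit in the state

$$
\frac{|0\rangle+e^{-iu_k\beta}|1\rangle}{\sqrt2},\qquad\beta=\frac{\nu_vt_0}{2}.
$$

Here $\beta\to0$ uniformly in $v$. Measure $\sigma_x$ or $\sigma_y$ on each such bit, with equal probability. These measurements commute with the final signs.

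Put $n=\frac14N\gamma t_0e^{-\gamma t_0/2}$. The number $J$ of outcomes $\sigma_x=-1$ is binomial, with mean $\bar J=n\sin^2(\beta/2)$. Hence

$$
\mathbb E\big(\sqrt J-\sqrt{\bar J}\big)^2\le\mathrm{Var}\,J/\bar J\le1.
$$

The sum $Y$ of the $\sigma_y$ outcomes has mean $-nz\sin\beta$ and variance at most $n$. Thus $|\beta|$ and $z\sin\beta$ are both estimated with error $O(n^{-1/2})$ in probability, uniformly in $u$ and $v$.

Since $3^m\le N^\alpha$ with $\alpha<1/2$, we have $n^{-1/2}=o(\Delta t_0)$. By Eq. (S9), every admissible value of $\beta$ has modulus at least $\Delta t_0/4$. Two admissible values of opposite sign differ in modulus by at least $\Delta t_0/2$.

Let $\hat\beta$ be the admissible value whose modulus is closest to the estimate of $|\beta|$. With probability tending to one it has the correct sign, and $\sin\hat\beta/\sin\beta\to1$ in probability.

The estimator $-Y/(n\sin\hat\beta)$, clipped to $[-1,1]$, therefore converges to $z$ in probability, uniformly in $u$ and $v$. Since it is bounded, $D\to0$. This proves Result 3.
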